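\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\opp}{\operatorname{op}}
\newcommand{\tw}[1]{{}^{\sigma}\!#1}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[A short proof of Ext symmetry]
{A short proof of symmetry for Ext vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of P.~J{\o}rgensen says that if a bimodule $N$ over a
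noetherian ring of finite self-injective dimension satisfies a
rigidity condition and a symmetry condition, then eventual vanishing
of $\Ext(M,N)$ implies eventual vanishing of $\Ext(N,M)$, up to a twist
of $M$.

This note proves the theorem by splicing two projective resolutions
and computing the cohomology of one complex in two ways.

The application to commutative Gorenstein rings is also reproved.  The
case of finite complete intersection dimension is handled directly
from the definition.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M$ and $N$ be finitely generated modules over a commutative local
Gorenstein ring $A$, and consider the equivalence
\begin{equation}
\label{equ:symmetry}
  \Ext_A^{\gg 0}(M,N) = 0
  \; \Leftrightarrow \;
  \Ext_A^{\gg 0}(N,M) = 0.
\end{equation}
It holds over complete intersections by \cite{AB} and over AB rings by
\cite{HJ}, but not in general, see \cite{JS}.  P.~J{\o}rgensen
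established it in \cite[thm.\ 4.1]{J} when both modules have finite
complete intersection dimension, and when $A$ has finite
Cohen-Macaulay type.  He deduced this from his main result,
\cite[thm.\ 1.9]{J}, which concerns bimodules with two properties, (R)
and (S), over a ring which need not be commutative.

This note gives simpler proofs of both results at full strength, see
theorems \ref{thm:main} and \ref{thm:commutative}.  Only textbook
homological and commutative algebra is assumed.

The idea is easiest to see when $A$ is commutative and $M$ and $N$ are
maximal Cohen-Macaulay.  Take an exact complex $T$ of finitely
generated free modules with $M = \Ker(T^0 \to T^1)$.  The left hand
side of \eqref{equ:symmetry} says that $\Hom_A(T,N)$ is exact in high
degrees, and property (R) makes it exact everywhere.  An exact complex
of maximal Cohen-Macaulay modules has an exact dual, and
\[
  \Hom_A(T,N)^* \cong \Hom_A(N,T).
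\]
In positive degrees the last complex computes $\Ext_A(N,M)$, so these
groups vanish.

The proof in \cite{J} works with $M$ itself, and needs two evaluation
morphisms in the derived category to be invertible.  One of them takes
a separate lemma, \cite[lem.\ 1.3]{J}, proved by means of a
distinguished triangle, and the two are then fitted into a chain of
eight isomorphisms.  Here a syzygy of $M$ is resolved {\em to the
right} by projective modules.  This removes the lemma and both
evaluation morphisms, leaving two adjunctions of ordinary complexes.
For the commutative application, \cite{J} also quotes the Tor rigidity
theorem \cite[cor.\ 2.3]{Jo}, which is replaced here by the snake
lemma.

I know of no other proof of the non-commutative theorem.  The closest
commutative arguments are \cite[thms.\ 2.1 and 4.1]{HJ} and
\cite[thm.\ 3.4]{Sa}.  They pass from one $\Ext$ to the other by
induction on $\dim A$, using Matlis duality and Nakayama's lemma; the
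isomorphism displayed above takes the place of this induction.  Commutative
results with weaker assumptions on the modules can be found in
\cite[thm.\ 3.5]{Be}, \cite[cor.\ 4.2]{Sa}, and \cite[sec.\ 6]{Ma}.

Section \ref{sec:main} contains the whole proof of the main theorem.
Section \ref{sec:R} verifies property (R) in the cases needed for the
commutative application, which is made in section
\ref{sec:commutative}.

\medskip
\noindent
{\bf Attribution.}
Properties (R) and (S), and the idea of using an adjunction on each
side of (S), come from \cite{J}.  The spliced complex is the dual of a
complete resolution in the sense of \cite{Bu}, and was brought to bear
on \eqref{equ:symmetry} in \cite{AB} and \cite{HJ}.  Injective
resolutions are built from complete resolutions in a similar way in
the proof of \cite[thm.\ 2.3]{CJ}.  The periodicity argument in
proposition \ref{pro:CI} is that of reducible complexity, see
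\cite{Be} and \cite[prop.\ 4.1]{Sa}, applied to a familiar exact
sequence.  Proposition \ref{pro:AB} follows \cite{HJ} and \cite[prop.\
2.4]{J}.

\section{The abstract theorem}
\label{sec:main}

Duals of left- and right-modules with respect to the ring are denoted
by $(-)^*$.  Recall that $\Hom(Q,-)$ preserves quasi-isomorphisms when
$Q$ is a right-bounded complex of projective modules, and that
$\Hom(-,I)$ does so when $I$ is a left-bounded complex of injective
modules.

\begin{Definition}[Property (R)]
A left-module $N$ over a ring $A$ has property (R) if
\[
  \HH^{\gg 0}(L \otimes_A N) = 0
  \; \Rightarrow \;
  L \otimes_A N \mbox{ is exact}
\]
for every exact complex $L$ of finitely generated projective
$A$-right-modules.
\end{Definition}

\begin{Setup}
\label{set:main}
In the rest of this section, $A$ is noetherian on both sides, and
$d \geqslant 0$ is an integer with $\id_A(A) \leqslant d$ and
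$\id_{A^{\opp}}(A) \leqslant d$.

An automorphism $\sigma$ of $A$ is fixed, and $\tw{X}$ denotes the
left-module or bimodule $X$ with the new left action $a \cdot x =
\sigma(a)x$.  Note that $\tw{A}$ is isomorphic to $A$ on each side
separately.  The bimodule $\tw{A}$ is assumed to have a resolution
$I = (I^0 \to I^1 \to \cdots)$ by bimodules which are injective on
each side.
\end{Setup}

\begin{Definition}[Property (S)]
An $A$-bimodule $N$ has property (S) if the complexes of
$A$-right-modules
\[
  \Hom_A(N,I) \;\; \mbox{and} \;\; \Hom_{A^{\opp}}(N,I)
\]
are linked by a chain of quasi-isomorphisms.  The right action on the
first comes from $I$, and that on the second from the left action on
$N$.
\end{Definition}

This is the condition $\RHom_A(N,\tw{A}) \cong
\RHom_{A^{\opp}}(N,\tw{A})$ of \cite{J}.  There $N$ is also required
to be finitely generated on each side, but this will not be used.

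\begin{Lemma}
\label{lem:dual}
If $C$ is an exact complex of $A$-right-modules such that
$\Ext_{A^{\opp}}^{\geqslant 1}(C^n,A) = 0$ for each $n$, then $C^*$ is
exact.
\end{Lemma}

\begin{proof}
Break $C$ into short exact sequences $0 \to Z^n \to C^n \to Z^{n+1}
\to 0$.  Dimension shifting gives $\Ext_{A^{\opp}}^1(Z^n,A) \cong
\Ext_{A^{\opp}}^{d+1}(Z^{n+d},A) = 0$ for each $n$, so these sequences
have exact duals.
\end{proof}

\begin{Theorem}
\label{thm:main}
In setup \ref{set:main}, let $M$ be a finitely generated
$A$-left-module.  Let $N$ be an $A$-bimodule with property {\rm (S)}
whose underlying left-module has property {\rm (R)}.

If $\Ext_A^{\gg 0}(M,N) = 0$, then
\[
  \Ext_A^{>d}(M,N) = 0
  \;\; \mbox{and} \;\;
  \Ext_A^{>d}(N,\tw{M}) = 0.
\]
\end{Theorem}

\begin{proof}
Let $P$ be a resolution of $M$ by finitely generated projective
modules, and let $X = \Coker(P_{d+1} \to P_d)$ be the $d$'th syzygy.
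Each $\tw{P_j}$ has injective dimension at most $d$, so
$\Ext_A^i(N,\tw{M}) \cong \Ext_A^{i+d}(N,\tw{X})$ for $i > d$.  For the
second conclusion it is therefore enough to show
$\Ext_A^{>d}(N,\tw{X}) = 0$.

\smallskip
{\em Step 1.}  Let $Q$ be a resolution of $X^* = \Ker(P_d^* \to
P_{d+1}^*)$ by finitely generated projective right-modules.  As
$\Ext_A^{>d}(M,A) = 0$, the spliced complex
\[
  L = \cdots \to Q_1 \to Q_0 \to P_d^* \to P_{d+1}^* \to \cdots
\]
is exact.  For $i > d$, the cohomology of $L \otimes_A N$ at $P_i^*
\otimes_A N \cong \Hom_A(P_i,N)$ is $\Ext_A^i(M,N)$.  So $L \otimes_A
N$ is exact by property (R), which gives the first conclusion.  Since
$L^*$ is also exact by lemma \ref{lem:dual}, there are exact sequences
\begin{gather}
\label{equ:right}
  0 \to X \to Q_0^* \to Q_1^* \to \cdots, \\
\label{equ:left}
  \cdots \to Q_1 \otimes_A N \to Q_0 \otimes_A N
  \to X^* \otimes_A N \to 0.
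\end{gather}

\smallskip
{\em Step 2.}  Adjunction gives isomorphisms of complexes
\begin{align*}
  \Hom_{A^{\opp}}(Q,\Hom_A(N,I))
  & \stackrel{\rm (a)}{\cong} \Hom_A(N,\Hom_{A^{\opp}}(Q,I)), \\
  \Hom_{A^{\opp}}(Q,\Hom_{A^{\opp}}(N,I))
  & \stackrel{\rm (b)}{\cong} \Hom_{A^{\opp}}(Q \otimes_A N,I),
\end{align*}
and the left hand sides have the same cohomology by property (S).

In (a), the complex $\Hom_{A^{\opp}}(Q,I)$ lies in degrees $\geqslant
0$, and its terms are summands of finite sums of the $I^j$, hence
injective left-modules.  It is quasi-isomorphic to
$\Hom_{A^{\opp}}(Q,\tw{A}) = \tw{(Q^*)}$, so by \eqref{equ:right} it
is an injective resolution of $\tw{X}$.  In (b), the complex $Q
\otimes_A N$ can be replaced by $X^* \otimes_A N$ because of
\eqref{equ:left}.  Taking cohomology thus yields
\[
  \Ext_A^i(N,\tw{X}) \cong \Ext_{A^{\opp}}^i(X^* \otimes_A N,A),
\]
and the right hand side is zero for $i > d$.
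\end{proof}

\begin{Remark}
\label{rmk:commutative}
Suppose that $A$ is commutative, that $\sigma$ is the identity, and
that $N$ has the same action on both sides.  Any injective resolution
of $A$ can then serve as $I$, and (S) is a tautology.

In this case step 2 can be done without $I$.  Let $Y$ be a $d$'th
syzygy of $N$, so $\Ext_A^{\geqslant 1}(Y,A) = 0$.  The functor $L
\otimes_A -$ is exact and sends projective modules to exact complexes,
so $L \otimes_A Y$ is exact along with $L \otimes_A N$.  By lemma
\ref{lem:dual}, so is $(L \otimes_A Y)^* \cong \Hom_A(Y,L^*)$.  But
\eqref{equ:right} resolves $X$ by $\Hom_A(Y,-)$-acyclic modules, so
for $i \geqslant 1$,
\[
  \Ext_A^{d+i}(N,X) \cong \Ext_A^i(Y,X) \cong \HH^i \Hom_A(Y,Q^*) = 0.
\]
\end{Remark}

\section{Modules with property {\rm (R)}}
\label{sec:R}

This section proves the two criteria for property (R) which are used
in the commutative application.  The first concerns the following
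notion from \cite{AGP}.

\begin{Definition}
A finitely generated module $N$ over a commutative noetherian local
ring $A$ has finite complete intersection dimension if there is a flat
local homomorphism
\[
  A \to A' = S/(f_1, \ldots, f_c),
\]
with $S$ noetherian local and $f_1, \ldots, f_c$ an $S$-regular
sequence, such that $\pd_S(A' \otimes_A N) < \infty$.
\end{Definition}

\begin{Proposition}
\label{pro:CI}
A module $N$ of finite complete intersection dimension has property
{\rm (R)}.
\end{Proposition}

\begin{proof}
Property (R) descends along the faithfully flat map $A \to A'$, so I
may assume $A = S/(f_1, \ldots, f_c)$ and $\pd_S N < \infty$, and use
induction on $c$.

Let $L$ be an exact complex of finitely generated projective
$A$-modules, write $h^i(-) = \HH^i(L \otimes_A -)$, and suppose
$h^{\gg 0}(N) = 0$.  The functors $h^i$ vanish on free modules and turn
short exact sequences into long exact sequences.  Hence they vanish on
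modules of finite projective dimension, which settles the case $c =
0$.

For $c \geqslant 1$, put $f = f_c$ and $B = S/(f_1, \ldots, f_{c-1})$,
and choose an exact sequence $0 \to W \to B^r \to N \to 0$.
Multiplication by $f$ is injective on $W$ and $B^r$ and zero on $N$.
So with $K = W/fW$, the snake lemma gives an exact sequence of
$A$-modules
\begin{equation}
\label{equ:snake}
  0 \to N \to K \to A^r \to N \to 0.
\end{equation}

The modules $B$ and $N$ have finite projective dimension over $S$, so
$W$ does too.  The sequence $f, f_1, \ldots, f_{c-1}$ is $S$-regular
because $S$ is local.  In particular $f$ is a non-zero-divisor on both
$S$ and $W$, so a finite free resolution of $W$ over $S$ reduces to
one of $K$ over $S/(f)$.  As $A$ is the quotient of $S/(f)$ by a
regular sequence of length $c-1$, the $A$-module $K$ has property (R)
by induction.

The image of $K$ in $A^r$ is a syzygy of $N$, so \eqref{equ:snake}
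gives exact sequences
\[
  h^i(N) \to h^i(K) \to h^{i-1}(N) \to h^{i+1}(N) \to h^{i+1}(K).
\]
They show $h^{\gg 0}(K) = 0$, so all $h^i(K)$ vanish.  They then show
$h^{i-1}(N) \cong h^{i+1}(N)$ for every $i$, so all $h^i(N)$ vanish.
\end{proof}

\begin{Proposition}
\label{pro:AB}
Let $A$ be as in setup \ref{set:main} and let $N$ be an
$A$-left-module.  Assume that for some $c \geqslant 1$, the
implication
\begin{equation}
\label{equ:bound}
  \Ext_A^{\gg 0}(X,N) = 0
  \; \Rightarrow \;
  \Ext_A^{\geqslant c}(X,N) = 0
\end{equation}
holds for all finitely generated left-modules $X$ with
$\Ext_A^{\geqslant 1}(X,A) = 0$.

Then $N$ has property {\rm (R)}.
\end{Proposition}

\begin{proof}
Let $L$ be an exact complex of finitely generated projective
right-modules with $\HH^{\gg 0}(L \otimes_A N) = 0$, and fix an
integer $n$.  By lemma \ref{lem:dual}, the complex $\cdots \to
(L^{n+1})^* \to (L^n)^*$ is a projective resolution of a finitely
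generated module $X$.  Thus
\[
  \Ext_A^i(X,Y) \cong \HH^{n+i}(L \otimes_A Y)
\]
for $i \geqslant 1$ and each left-module $Y$.  Taking $Y = A$ shows
that \eqref{equ:bound} applies to $X$.  Taking $Y = N$ then gives
$\HH^{\geqslant n+c}(L \otimes_A N) = 0$, and $n$ was arbitrary.
\end{proof}

\section{Symmetry over commutative Gorenstein rings}
\label{sec:commutative}

This section recovers \cite[thm.\ 4.1]{J}.  A commutative local
Gorenstein ring has the AB property if one value of $c$ makes
\eqref{equ:bound} true for all finitely generated $X$ and $N$.  It has
finite Cohen-Macaulay type if, up to isomorphism, it has only finitely
many indecomposable maximal Cohen-Macaulay modules.

\begin{Theorem}
\label{thm:commutative}
The equivalence \eqref{equ:symmetry} holds for finitely generated
modules $M$ and $N$ over a commutative noetherian local Gorenstein
ring $A$ in each of the following cases.
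\begin{enumerate}
  \item[(i)] $M$ and $N$ have finite complete intersection dimension.
  \item[(ii)] $A$ has the {\rm AB} property.
  \item[(iii)] $A$ has finite Cohen-Macaulay type.
\end{enumerate}
In addition, {\rm (iii)} implies {\rm (ii)}.
\end{Theorem}

\begin{proof}
Take $d = \dim A$ and let $\sigma$ be the identity.  Property (S) is
automatic by remark \ref{rmk:commutative}, so theorem \ref{thm:main}
gives both directions of \eqref{equ:symmetry} once $M$ and $N$ are
known to have property (R).  In cases (i) and (ii), they have it by
propositions \ref{pro:CI} and \ref{pro:AB}.

Assume (iii), and let $N$ be any finitely generated module.  Choose
$c$ so large that \eqref{equ:bound} holds for each of the finitely
many indecomposable maximal Cohen-Macaulay modules.  A non-zero
finitely generated module $X$ with $\Ext_A^{\geqslant 1}(X,A) = 0$ is
maximal Cohen-Macaulay by \cite[cor.\ 3.5.11]{BH}.  It is therefore a
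finite direct sum of such indecomposables, so \eqref{equ:bound} holds
for $X$.  By proposition \ref{pro:AB}, every finitely generated $N$
has property (R).  The first conclusion of theorem \ref{thm:main} now
gives the AB property with $c = d+1$, reducing (iii) to (ii).
\end{proof}

\begin{Remark}
The applications to Frobenius algebras and complete semi-local
algebras in \cite[thms.\ 4.3 and 4.6]{J} use only the statement of the
abstract theorem, so theorem \ref{thm:main} can be substituted there.
I have not revisited the verification of the hypotheses for those
algebras.
\end{Remark}

\end{document}
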